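\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{hyp}{Hypotheses}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\grad}{grad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\rho}{\varrho}
\renewcommand{\hat}{\widehat}

\title{A direct proof of exponential stability for second order evolutionary problems.}
\author{Claude}
\date{Autonomous unpublished manuscript}

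\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.} We give a short proof of Trostorff's criterion for
the exponential stability of second order evolutionary problems. The equation
is not reduced to first order. Instead, its sesquilinear form is multiplied by
a scalar, after which the Lax--Milgram lemma applies. The argument needs fewer
assumptions, gives an explicit decay rate, and covers the wave equation with
memory and delay without a perturbation theorem. The underlying frequency
domain characterization of stability is proved by testing with exponentials.
\end{abstract}

{\footnotesize
\noindent\textbf{Keywords and phrases:} Evolutionary equations, exponential
stability, Lax--Milgram lemma, memory, delay.

\noindent\textbf{Mathematics subject classification 2020:} 35B40; 35L90; 45K05; 47N20\par}

\tableofcontents

\section{Introduction}

In Picard's theory \cite{Picard,STW}, a linear evolutionary problem is an equation
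\begin{equation}\label{eq:evo}
\left(\partial_0M(\partial_0^{-1})+A\right)u=f
\end{equation}
on the whole time axis. Here $\partial_0$ is the time-derivative, $A$ is a closed
operator on a Hilbert space, and the analytic operator-valued function $M$
describes the material, including memory and delay. Following \cite{Tro13}, one
speaks of exponential stability if the causal solution decays exponentially, in
the $L_2$-sense, whenever $f$ does.

In \cite{Tro15}, Trostorff proved a stability criterion for the second order problem
\begin{equation}\label{eq:hyp}
\left(\partial_0^2M(\partial_0^{-1})+C^*C\right)u=f
\end{equation}
with boundedly invertible $C$. Roughly, it suffices that $zM(z^{-1})$ be strictly
accretive on a half plane reaching beyond the imaginary axis, except possibly
near $z=0$ \cite[Propositions 3.1, 3.4 and 3.6]{Tro15}. The criterion is based on a
frequency domain characterization of stability \cite[Theorem 2.7]{Tro15}. It leads
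to a stability theorem for a wave equation with memory and delay
\cite[Theorem 4.3]{Tro15}, which extends a result of \cite{ANP}. For earlier work on
scalar memory kernels see \cite{CS,Pruss}.

The proof in \cite{Tro15} introduces the unknowns $\partial_0u+du$ and $Cu$. This
produces a block material law containing $C^{-1}$, whose accretivity is
established for small $d>0$. Low frequencies are treated by a Neumann series, and
the delay by a further perturbation argument. The same change of unknowns
underlies the later accounts in \cite{TroHab} and \cite[Chapter 11]{STW}, the
application to Maxwell's equations in \cite{DIW}, and the recent elementary
treatment of Maxwell-type systems in \cite[Section 5]{Wau}. A related argument in
the time domain is given in \cite{EKL}.

The purpose of this article is to show that the change of unknowns can be
dispensed with. After Laplace transformation, \eqref{eq:hyp} is given by a
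sesquilinear form on $D(C)$. For small $|z|$ this form is coercive, because
$z^2M(z^{-1})$ is small. For the remaining $z$ it becomes coercive when multiplied
by the number $\bar z+\sigma$, with $\sigma>0$ small; this is the single inequality
\eqref{eq:key}. We obtain one theorem which contains both cases considered in
\cite{Tro15} and applies to the delay equation directly. Three assumptions of
\cite{Tro15} turn out to be superfluous: that the lower order part of the material
law vanishes at frequency zero, and that the values of the memory kernel are
selfadjoint and commute.

The ingredients are classical. The factor $\bar z+\sigma$ is the Laplace image of
the multiplier $\partial_0u+\sigma u$ for damped waves (see e.g.\ \cite{HZ}), which is
also the combination used as an unknown in \cite{Tro15}. Coercivity after
multiplication by $\bar z$ goes back at least to \cite{BH}, and direct resolvent
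estimates for quadratic pencils are common for damped wave equations (see e.g.\
\cite{BR}). Our contribution is to apply these devices to \eqref{eq:hyp}.

Section 2 contains the framework and the characterization theorem, which we prove
without the representation theorem for shift-invariant operators \cite{Weiss} used
in \cite{Tro15}. Subsection 3.1 contains the stability criterion
(Theorem \ref{thm:main}), Subsection 3.2 deals with memory kernels, and Section 4
with the wave equation. Besides textbook facts on analytic functions and closed
operators, we use only the Paley--Wiener theorem and the Lax--Milgram lemma. No
result of \cite{Tro15} is assumed. Its statements are numbered as in the arXiv
version.

We work in complex Hilbert spaces, with $\langle\cdot|\cdot\rangle$ conjugate linear in
the first entry. For a bounded operator $B$ we write $\Re B=\frac12(B+B^*)$ and
$\Im B=\frac1{2\ii}(B-B^*)$. The closed disc with center $a$ and radius $r$ is
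$B[a,r]$, and
\[
\Pi_\nu\coloneqq\{z\in\C\,|\,\Re z>-\nu,\ z\neq0\}\qquad(\nu\in\R).
\]

\section{Evolutionary problems}

\subsection{The time-derivative}

Let $H$ be a Hilbert space and $\rho\in\R$. We write
$H_\rho(\R;H)\coloneqq L_2(\R,e^{-2\rho t}\dd t;H)$, denote its norm by $|\cdot|_\rho$,
and set $\hat f(z)\coloneqq\int_\R e^{-zt}f(t)\dd t$. By Plancherel's theorem,
$\mathcal L_\rho f\coloneqq(2\pi)^{-1/2}\hat f(\rho+\ii\,\cdot)$ defines a unitary
operator from $H_\rho(\R;H)$ onto $L_2(\R;H)$. It turns the time-derivative
$\partial_{0,\rho}$ into multiplication by $z=\rho+\ii t$. For an operator-valued
function $F$ we accordingly put
\[
F(\partial_{0,\rho})\coloneqq\mathcal L_\rho^*F(\rho+\ii\,\cdot)\mathcal L_\rho ,
\]
and we drop the index $\rho$ when it is immaterial.

The Paley--Wiener theorem \cite[Theorem 8.1.2]{STW}, after a shift in time and
frequency, says the following. The map $f\mapsto e^{az}\hat f(z)$ is a bijection from
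the functions in $H_\omega(\R;H)$ vanishing on $]-\infty,a[$ onto the analytic
functions $G:\C_{\Re>\omega}\to H$ with
$\sup_{\rho>\omega}\int_\R|G(\rho+\ii t)|^2\dd t<\infty$. We record a standard
consequence.

\begin{lem}\label{lem:PW}
Let $F:\C_{\Re>\omega}\to L(H,H')$ be analytic with $\|F(z)\|\le K$, and let
$\rho>\omega$. Then $F(\partial_{0,\rho})$ is causal, that is, $F(\partial_{0,\rho})f$
vanishes on $]-\infty,a[$ if $f$ does. Moreover,
\[
|F(\partial_{0,\rho})f|_\lambda\le K|f|_\lambda
\qquad(\lambda\ge\omega,\ f\in H_\lambda(\R;H)\cap H_\rho(\R;H)).
\]
\end{lem}

\begin{proof}
Let $f$ have compact support in $[a,\infty[$. By the Paley--Wiener theorem there is
$u\in H_\omega(\R;H')$, vanishing on $]-\infty,a[$, with $\hat u=F\hat f$ on
$\C_{\Re>\omega}$. Hence $u=F(\partial_{0,\rho})f$, and $|u|_\lambda\le K|f|_\lambda$ for
$\lambda>\omega$ by Plancherel's theorem. Fatou's lemma extends this to
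$\lambda=\omega$. For general $f$, apply this to $\chi_{[-n,n]}f$. The images converge
to $F(\partial_{0,\rho})f$ in $H_\rho(\R;H')$, hence almost everywhere along a
subsequence, and both claims pass to the limit.
\end{proof}

\subsection{Well-posedness and exponential stability}

Let $A$ be a densely defined closed operator on $H$, let $r>0$, and let
$M:\C\setminus B[-r,r]\to L(H)$ be analytic. The map $z\mapsto z^{-1}$ sends
$\Pi_{1/(2r)}$ onto $\C\setminus B[-r,r]$, so the \emph{symbol}
\[
T(z)\coloneqq zM(z^{-1})+A
\]
of \eqref{eq:evo} is defined for $z\in\Pi_{1/(2r)}$.

\begin{defn}
Problem \eqref{eq:evo} is \emph{well-posed} if, for some $\omega\ge-\frac1{2r}$, the
inverses $T(z)^{-1}\in L(H)$ exist and are uniformly bounded on $\Pi_{-\omega}$. The
infimum $\omega_0$ of these $\omega$ is the \emph{growth bound}.
\end{defn}

Where $T^{-1}$ exists it is analytic, because for $z$ close to $w$
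\begin{equation}\label{eq:neumann}
T(z)^{-1}=T(w)^{-1}\left(1+\left(zM(z^{-1})-wM(w^{-1})\right)T(w)^{-1}\right)^{-1}.
\end{equation}
If it is bounded near $0$, the singularity at $0$ is removable, and we remove it
without further comment. For $\rho>\omega_0$ the \emph{solution operator} is
$S_\rho\coloneqq T^{-1}(\partial_{0,\rho})$. It is the inverse of the closure of
$\partial_{0,\rho}M(\partial_{0,\rho}^{-1})+A$, as one sees by cutting off
$\mathcal L_\rho u$ to the sets $\{\frac1n\le|t|\le n\}$.

\begin{defn}
A well-posed problem is \emph{exponentially stable with rate $\rho_1>0$} if
statement (i) of the next theorem holds for all $0\le\nu<\rho_1$.
\end{defn}

\begin{thm}\label{thm:char}
Let \eqref{eq:evo} be well-posed and $0\le\nu<\frac1{2r}$. Then the following are
equivalent:
\begin{enumerate}[(i)]
\item $S_\rho f\in H_{-\nu}(\R;H)$ for all $\rho>\omega_0$ and
$f\in H_{-\nu}(\R;H)\cap H_\rho(\R;H)$.
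\item $T(z)$ is boundedly invertible for all $z\in\Pi_\nu$, and
$\sup_{z\in\Pi_\nu}\|T(z)^{-1}\|<\infty$.
\end{enumerate}
In particular, \eqref{eq:evo} is exponentially stable with rate
$\rho_1\in\,]0,\frac1{2r}[$ if and only if $\omega_0\le-\rho_1$.
\end{thm}

\begin{proof}
(ii)$\Rightarrow$(i): Apply Lemma \ref{lem:PW} to $F=T^{-1}$ and $\lambda=-\nu$. Take
$\omega=-\nu$ if $\rho>-\nu$, and any $\omega\in\,]\omega_0,\rho[$ otherwise.

(i)$\Rightarrow$(ii): Fix $\rho>\max\{\omega_0,0\}$, and let $X$ be the space of those
$u\in H_{-\nu}(\R;H)$ which vanish on $]-\infty,0[$. It embeds continuously into
$H_\rho(\R;H)$. By (i) and causality, $S_\rho$ maps $X$ into itself. By the closed
graph theorem it is bounded on $X$, say with norm $K$.

For $z,w\in\C_{\Re>-\nu}$ put $e_w(t)\coloneqq e^{-(\bar w+2\nu)t}\chi_{[0,\infty[}(t)$.
Then
\[
\hat{e_w}(z)=\frac1{z+\bar w+2\nu},\qquad
\hat{e_z}(z)=|e_z|_{-\nu}^2,\qquad
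|\hat u(z)|\le|e_z|_{-\nu}|u|_{-\nu}\quad(u\in X),
\]
the last by the Cauchy--Schwarz inequality. For $x\in H$ the function
\[
R(z)x\coloneqq\frac{\hat{S_\rho(e_wx)}(z)}{\hat{e_w}(z)}
\]
is analytic in $z\in\C_{\Re>-\nu}$ and equals $T(z)^{-1}x$ on the line $\Re z=\rho$. By
the identity theorem it does not depend on $w$. We may therefore take $w=z$, and get
\[
|R(z)x|\le\frac{|e_z|_{-\nu}\,K|e_z|_{-\nu}|x|}{|e_z|_{-\nu}^2}=K|x|.
\]
So $R$ is a bounded analytic $L(H)$-valued function. On the line $\Re z=\rho$ we have
\[
R(z)T(z)y=y,\qquad
\left(R(z)x,\;x-zM(z^{-1})R(z)x\right)\in\operatorname{graph}A
\qquad(y\in D(A),\ x\in H).
\]
The graph is a closed subspace and $\Pi_\nu$ is connected, so both relations hold
on $\Pi_\nu$ by the identity theorem. They say that $R(z)=T(z)^{-1}$.
\end{proof}

The choice $w=z$ is the usual way of bounding a multiplier of a reproducing kernel
Hilbert space (see \cite{AM}). It supplies the part of the representation theorem
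of \cite{Weiss} that is needed here.

\begin{rem}
In \cite[Theorem 2.7]{Tro15}, stability with rate $\rho_1$ is stated to be
equivalent to (ii) for $\nu=\rho_1$. This needs a small correction at the endpoint.
For $M=1$ and $A=\rho_1$ the problem is stable with rate $\rho_1$, but
$(z+\rho_1)^{-1}$ is unbounded on $\Pi_{\rho_1}$. One must either require (i) also for
$\nu=\rho_1$, as the proof in \cite{Tro15} does implicitly, or require (ii) only for
$\nu<\rho_1$, as in \cite[Corollary 2.8]{Tro15}. Theorem \ref{thm:char} contains both
versions. Only the implication (ii)$\Rightarrow$(i) is used below.
\end{rem}

\section{Second order problems and exponential decay}

Let $C:D(C)\subseteq H_0\to H_1$ be a densely defined closed operator between
Hilbert spaces such that, for some $\gamma>0$,
\begin{equation}\label{eq:C}
|Cu|\ge\gamma|u|\qquad(u\in D(C)).
\end{equation}
Every boundedly invertible $C$ has this property.

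\subsection{Hyperbolic problems}

We consider \eqref{eq:hyp} for $M(z)=M_0(z)+zM_1(z)$, where
$M_0,M_1:\C\setminus B[-r,r]\to L(H_0)$ are analytic and bounded by constants
$m_0,m_1>0$. Put
\[
Y(z)\coloneqq zM(z^{-1})=zM_0(z^{-1})+M_1(z^{-1}).
\]
Then \eqref{eq:hyp} is itself a problem of the form \eqref{eq:evo}, with $A=C^*C$
and symbol $P(z)\coloneqq zY(z)+C^*C$. We fix any $\delta>0$ so small that
\begin{equation}\label{eq:delta}
\theta\coloneqq\frac{\delta(m_0\delta+m_1)}{\gamma^2}<1,
\qquad\text{and set}\qquad\beta\coloneqq m_0+\frac{m_1}\delta .
\end{equation}
Thus $\|zY(z)\|\le\theta\gamma^2$ for $|z|\le\delta$, and $\|Y(z)\|\le\beta|z|$ for
$|z|>\delta$.

\begin{thm}\label{thm:main}
Assume that there are $c>0$ and $0<\rho_0<\frac1{2r}$ with
\begin{equation}\label{eq:acc}
\Re Y(z)\ge c\qquad(z\in\Pi_{\rho_0},\ |z|>\delta).
\end{equation}
Then \eqref{eq:hyp} is well-posed and exponentially stable with rate
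$\rho_1\coloneqq\min\{\rho_0,c/\beta\}$. Moreover, for each $0\le\nu<\rho_1$ there is
$K>0$ such that, for $\rho>0$ and $f\in H_{-\nu}(\R;H_0)\cap H_\rho(\R;H_0)$, the
solution $u$ satisfies
\begin{equation}\label{eq:decay}
|u|_{-\nu},\ |\partial_0u|_{-\nu},\ |Cu|_{-\nu}\le K|f|_{-\nu}.
\end{equation}
\end{thm}

\begin{proof}
Let $z\in\Pi_\nu$. On $D(C)$ we use the complete norm and the bounded form
\[
\|u\|_z^2\coloneqq(1+|z|)^2|u|^2+|Cu|^2,\qquad
p_z(\phi,u)\coloneqq\langle\phi|zY(z)u\rangle+\langle C\phi|Cu\rangle .
\]
If $|z|\le\delta$, then \eqref{eq:C} gives
\[
\Re p_z(u,u)\ge(1-\theta)|Cu|^2,\qquad
\|u\|_z^2\le\left(1+(1+\delta)^2\gamma^{-2}\right)|Cu|^2 .
\]
If $|z|>\delta$, then $1+|z|\le(1+\delta^{-1})|z|$, and for a fixed
$\sigma\in\,]\nu,c/\beta[$ we have
\begin{equation}\label{eq:key}
\begin{aligned}
\Re\big((\bar z+\sigma)p_z(u,u)\big)
&=|z|^2\Re\langle u|Y(z)u\rangle+\sigma\Re\langle u|zY(z)u\rangle+(\Re z+\sigma)|Cu|^2\\
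&\ge(c-\sigma\beta)|z|^2|u|^2+(\sigma-\nu)|Cu|^2 .
\end{aligned}
\end{equation}
In both cases, $\|u\|_z^2\le K(1+|z|)\,|p_z(u,u)|$ with $K$ independent of $z$ and $u$.
The Lax--Milgram lemma thus shows: for every conjugate linear functional $\ell$ on
$D(C)$ with $|\ell(\phi)|\le b\|\phi\|_z$, there is exactly one $u\in D(C)$ with
$p_z(\cdot,u)=\ell$, and
\begin{equation}\label{eq:LM}
\|u\|_z\le K(1+|z|)\,b .
\end{equation}
Take $\ell=\langle\cdot|x\rangle$ with $x\in H_0$, and $b=|x|/(1+|z|)$. Then
$p_z(\cdot,u)=\ell$ means that $Cu\in D(C^*)$ and $P(z)u=x$, and \eqref{eq:LM} reads
$\|u\|_z\le K|x|$. Hence $P(z)$ is invertible, and $P(z)^{-1}$, $zP(z)^{-1}$ and
$CP(z)^{-1}$ are bounded by $K$ on $\Pi_\nu$. These three functions are analytic by
\eqref{eq:neumann}, applied to $P$. Stability now follows from
Theorem \ref{thm:char}, and \eqref{eq:decay} from Lemma \ref{lem:PW}.
\end{proof}

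\begin{rem}\leavevmode
\begin{enumerate}[(a)]
\item Proposition 3.4 of \cite{Tro15} assumes $\Re Y\ge c$ on all of $\Pi_{1/(2r)}$.
Proposition 3.6 assumes \eqref{eq:acc} for every $\delta>0$, with $c$ and $\rho_0$
depending on $\delta$, and in addition that $M_1(z^{-1})\to0$ as $z\to0$. Either set
of assumptions implies ours. The limit condition is not needed, since $zY(z)\to0$
in any case.
\item For $\nu>0$, \eqref{eq:decay} and $u(t)=-\int_t^\infty\partial_0u$ give the pointwise
bound $|u(t)|\le(2\nu)^{-1/2}K|f|_{-\nu}\,e^{-\nu t}$.
\end{enumerate}
\end{rem}

In \cite{Tro15} the conclusion is that, for some small $d>0$, the system for
$v=\partial_0u+du$ and $q=Cu$ is exponentially stable. We have no use for that
system, but its stability, for arbitrary right-hand sides and every $d>0$, can be
read off from \eqref{eq:LM}. With $M_0,M_1$ evaluated at $z^{-1}$, its symbol is
\[
T_d(z)=\begin{pmatrix}Y-dM_0&E\\0&z+d\end{pmatrix}
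+\begin{pmatrix}0&C^*\\-C&0\end{pmatrix},\qquad
E\coloneqq d(dM_0-M_1)C^{-1}.
\]

\begin{cor}
Assume \eqref{eq:acc}, and let $C$ be boundedly invertible. Then for every $d>0$ the
problem with symbol $T_d$ is well-posed and exponentially stable with rate
$\min\{\rho_1,d\}$.
\end{cor}

\begin{proof}
Let $0\le\nu<\min\{\rho_1,d\}$. On $\Pi_\nu$, the operator $E$ is uniformly bounded and
$|z+d|$ is comparable to $1+|z|$. The second row of $T_d(z)(v,q)=(x,y)$ says that
$q=(Cv+y)/(z+d)$. Test the first row with $\phi\in D(C)$ and multiply by $z+d$. Since
$(z+d)(Y-dM_0)+EC=zY$ on $D(C)$, the first row is equivalent to
\[
p_z(\phi,v)=\langle\phi|(z+d)x-Ey\rangle-\langle C\phi|y\rangle\qquad(\phi\in D(C)).
\]
The right-hand side is at most $K'(|x|+|y|)\|\phi\|_z$ in modulus, with $K'$
independent of $z$. By \eqref{eq:LM} there is exactly one solution, and
$\|v\|_z\le KK'(1+|z|)(|x|+|y|)$. Thus $|v|+|q|$ is bounded by a fixed multiple of
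$|x|+|y|$, and Theorem \ref{thm:char} applies.
\end{proof}

\subsection{Integro-differential equations}\label{sub:integro}

Let $k:\R_{\ge0}\to L(H_0)$ be a kernel, and let
$\hat k(z)\coloneqq\int_0^\infty e^{-zt}k(t)\dd t$ in the weak sense, so that
$k*=\hat k(\partial_0)$.

\begin{hyp}\leavevmode
\begin{enumerate}[(H1)]
\item $k$ is weakly measurable, $\|k(\cdot)\|$ is measurable, and
$\eta\coloneqq\int_0^\infty e^{\alpha t}\|k(t)\|\dd t<1$ for some $\alpha>0$.
\item For every $\varepsilon>0$ there is $g:\R_{>-\alpha}\to\R_{\ge0}$, continuous at $0$
and with $g(0)>0$, such that $-t\Im\hat k(\rho+\ii t)\ge g(\rho)$ whenever
$|t|>\varepsilon$ and $\rho>-\alpha$.
\end{enumerate}
\end{hyp}

These are the Hypotheses (a)--(c) and (f) of \cite[Subsection 3.2]{Tro15}. We omit
(d) and (e), which require the operators $k(t)$ to be selfadjoint and to commute.
By (H1), $\|\hat k(z)\|\le\eta$ on $\C_{\Re>-\alpha}$. Hence
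\[
N(z)\coloneqq(1-\hat k(z))^{-1}
\]
is analytic and bounded by $(1-\eta)^{-1}$ on that half plane.

\begin{lem}\label{lem:kernel}
Assume (H1) and (H2). For every $\delta>0$ there are $c>0$ and $0<\rho_0<\alpha$ such
that $\Re\big(zN(z)\big)\ge c$ for all $z\in\Pi_{\rho_0}$ with $|z|>\delta$.
\end{lem}

\begin{proof}
Let $z=\rho+\ii t$, $x\in H_0$ and $y\coloneqq N(z)x$. Then $x=(1-\hat k(z))y$, so
$|x|\le2|y|$ and
\begin{equation}\label{eq:kernel}
\Re\langle x|zN(z)x\rangle
=\rho\,\langle y|(1-\Re\hat k(z))y\rangle-t\,\langle y|\Im\hat k(z)\,y\rangle .
\end{equation}
Here $1-\eta\le1-\Re\hat k(z)\le2$. Also $-t\Im\hat k(z)\ge0$, because $\varepsilon$ is
arbitrary in (H2). Let $g$ belong to $\varepsilon=\delta/2$, and choose
$0<\rho_0<\min\{\alpha,\delta/2\}$ so small that $g\ge3\rho_0$ on $[-\rho_0,\rho_0]$.
If $\rho>\rho_0$, then \eqref{eq:kernel} is at least $\rho_0(1-\eta)|y|^2$. If
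$|\rho|\le\rho_0$ and $|z|>\delta$, then $|t|>\delta/2$, and \eqref{eq:kernel} is at least
$(-2\rho_0+3\rho_0)|y|^2$. So $c=\rho_0(1-\eta)/4$ will do.
\end{proof}

Theorem \ref{thm:main}, with $r=\frac1{2\alpha}$, $M_0(z^{-1})=N(z)$ and $M_1=0$, now
shows that
\[
\left(\partial_0^2(1-k*)^{-1}+C^*C\right)u=f
\]
is exponentially stable.

\section{The wave equation with memory and delay}

Let $\Omega\subseteq\R^n$ be a domain. Let $\grad_c$ be the gradient from
$H_0^1(\Omega)\subseteq L_2(\Omega)$ to $L_2(\Omega)^n$, and put $\dive\coloneqq-\grad_c^*$.
For $h>0$, $\kappa\in\R$ and a kernel\footnote{The statement of
\cite[Theorem 4.3]{Tro15} has $L_2(\Omega)^n$ in place of $L_2(\Omega)$. The equation,
and the text preceding that theorem, require $L_2(\Omega)$.}
$k:\R_{\ge0}\to L(L_2(\Omega))$ we consider
\begin{equation}\label{eq:wave}
\partial_0^2u-(1-k*)\dive\grad_cu+\kappa\tau_{-h}\partial_0u=f,
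\end{equation}
where $\tau_{-h}u\coloneqq u(\cdot-h)$. We first check that the kernels of \cite{ANP}
are admissible.

\begin{example}
Let $k:\R_{\ge0}\to\R_{\ge0}$ be locally absolutely continuous, with $k(0)>0$,
$\int_0^\infty k<1$ and $k'\le-\alpha_0k$ for some $\alpha_0>0$. Then
$k(s)\le k(0)e^{-\alpha_0s}$, so (H1) holds for small $\alpha\in\,]0,\alpha_0[$. For
$\rho>-\alpha$, the function $k_\rho(s)\coloneqq e^{-\rho s}k(s)$ satisfies
$-k_\rho'\ge(\alpha_0-\alpha)k_\rho$. Integrating by parts as in
\cite[Lemma 4.2]{Tro15}, we find
\begin{align*}
-t\Im\hat k(\rho+\ii t)&=\int_0^\infty(1-\cos ts)\,(-k_\rho'(s))\dd s\\
&\ge(\alpha_0-\alpha)e^{-|\rho|}\int_0^1(1-\cos ts)\,k(s)\dd s .
\end{align*}
The last integral is continuous in $t$ and positive for $t\ne0$. By the
Riemann--Lebesgue lemma it tends to $\int_0^1k>0$ as $|t|\to\infty$. Its infimum over
$|t|>\varepsilon$ is therefore positive, which gives (H2).
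\end{example}

As in \cite{Tro15}, we read \eqref{eq:wave} after applying the bounded invertible
operator $N(\partial_0)=(1-k*)^{-1}$. It then has the form \eqref{eq:hyp} with
right-hand side $N(\partial_0)f$ and
\[
C=\grad_c,\qquad r=\tfrac1{2\alpha},\qquad
M_0(z^{-1})=N(z),\qquad M_1(z^{-1})=\kappa e^{-hz}N(z).
\]

\begin{thm}
Let Poincar\'e's inequality $|\grad_cu|\ge\gamma|u|$ hold on $H_0^1(\Omega)$ for some
$\gamma>0$. Let $k$ satisfy (H1) and (H2), and let $h>0$. Then there are
$\kappa_0,\rho_1>0$ such that, for all $|\kappa|\le\kappa_0$, problem \eqref{eq:wave} is
well-posed and exponentially stable with rate $\rho_1$. Its solutions satisfy
\eqref{eq:decay} with $C=\grad_c$.
\end{thm}

\begin{proof}
For all $|\kappa|\le1$ we may take $m_0=(1-\eta)^{-1}$ and $m_1=e^{h\alpha}m_0$. Choose
$\delta$ as in \eqref{eq:delta}, and then $c$ and $\rho_0$ as in
Lemma \ref{lem:kernel}. None of these depends on $\kappa$. If
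$|\kappa|\le\kappa_0\coloneqq\min\{1,c/(2m_1)\}$, then
\[
\Re Y(z)\ge\Re\big(zN(z)\big)-|\kappa|m_1\ge\frac c2\qquad(z\in\Pi_{\rho_0},\ |z|>\delta).
\]
So Theorem \ref{thm:main} applies, with $\rho_1=\min\{\rho_0,c/(2\beta)\}$. Finally,
$|N(\partial_0)f|_{-\nu}\le m_0|f|_{-\nu}$ by Lemma \ref{lem:PW}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
J.~Agler and J.~E. McCarthy.
\newblock {\em Pick interpolation and Hilbert function spaces}.
\newblock Graduate Studies in Mathematics 44. Amer. Math. Soc., 2002.

\bibitem{ANP}
F.~Alabau-Boussouira, S.~Nicaise, and C.~Pignotti.
\newblock Exponential stability of the wave equation with memory and time delay.
\newblock arXiv:1404.4456, 2014.

\bibitem{BH}
A.~Bamberger and T.~Ha Duong.
\newblock Formulation variationnelle espace-temps pour le calcul par potentiel
retard\'e de la diffraction d'une onde acoustique (I).
\newblock {\em Math. Methods Appl. Sci.}, 8:405--435, 1986.

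\bibitem{BR}
J.-M. Bouclet and J.~Royer.
\newblock Local energy decay for the damped wave equation.
\newblock arXiv:1312.4483, 2013.

\bibitem{CS}
P.~Cannarsa and D.~Sforza.
\newblock Integro-differential equations of hyperbolic type with positive definite kernels.
\newblock {\em J. Differ. Equations}, 250(12):4289--4335, 2011.

\bibitem{DIW}
T.~Dohnal, M.~Ionescu-Tira, and M.~Waurick.
\newblock Well-posedness and exponential stability of nonlinear Maxwell equations
for dispersive materials with interface.
\newblock {\em J. Differ. Equations}, 383:24--77, 2024.

\bibitem{EKL}
H.~Egger, S.~Kurz, and R.~L\"oscher.
\newblock On the exponential stability of uniformly damped wave equations.
\newblock arXiv:2311.18084, 2023.

\bibitem{HZ}
A.~Haraux and E.~Zuazua.
\newblock Decay estimates for some semilinear damped hyperbolic problems.
\newblock {\em Arch. Rational Mech. Anal.}, 100:191--206, 1988.

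\bibitem{Picard}
R.~Picard.
\newblock A structural observation for linear material laws in classical
mathematical physics.
\newblock {\em Math. Methods Appl. Sci.}, 32(14):1768--1803, 2009.

\bibitem{Pruss}
J.~Pr\"uss.
\newblock Decay properties for the solutions of a partial differential equation with memory.
\newblock {\em Arch. Math.}, 92(2):158--173, 2009.

\bibitem{STW}
C.~Seifert, S.~Trostorff, and M.~Waurick.
\newblock {\em Evolutionary Equations}.
\newblock Birkh\"auser, 2022. arXiv:2003.12403.

\bibitem{Tro13}
S.~Trostorff.
\newblock Exponential stability for linear evolutionary equations.
\newblock {\em Asymptotic Anal.}, 85:179--197, 2013.

\bibitem{Tro15}
S.~Trostorff.
\newblock Exponential stability for second order evolutionary problems.
\newblock {\em J. Math. Anal. Appl.}, 429:1007--1032, 2015. arXiv:1408.0197.

\bibitem{TroHab}
S.~Trostorff.
\newblock {\em Exponential stability and initial value problems for evolutionary equations}.
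\newblock Habilitation thesis, TU Dresden. arXiv:1707.00429.

\bibitem{Wau}
M.~Waurick.
\newblock Exponential stability for Maxwell-type systems revisited.
\newblock arXiv:2603.11999, 2026.

\bibitem{Weiss}
G.~Weiss.
\newblock Representation of shift-invariant operators on $L^2$ by $H^\infty$ transfer
functions: an elementary proof, a generalization to $L^p$, and a counterexample
for $L^\infty$.
\newblock {\em Math. Control Signals Syst.}, 4(2):193--203, 1991.

\end{thebibliography}
\end{document}
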